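\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}

\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\newcommand{\lt}{{L^2(\R)}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ft}{{\mathcal F}}
\newcommand{\pol}{{\mathcal P}}

\begin{document}

\title{Quasicrystals and holomorphic phase retrieval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We decide which quasicrystals allow an entire function to be recovered from its absolute value. A repetitive Meyer set $\Sigma\subseteq\C$ is shown to be a uniqueness set for phase retrieval of entire functions of order two and small type if and only if it does not lie on equidistant parallel lines. For an arbitrary Meyer set we prove a dichotomy: either finitely many families of such lines cover $\Sigma$, or no nonzero sum $\sum_{j=1}^r\overline{F_j}G_j$ with entire factors of sufficiently small type vanishes on a prescribed positive proportion of $\Sigma$. As a consequence, we obtain explicit uniformly discrete uniqueness sets for Gabor phase retrieval in all of $L^2(\R)$, with extensions to Hermite windows, mixed states and higher dimensions. For example, any one percent of the vertices of a sufficiently fine Penrose tiling forms such a set.
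\end{abstract}

\maketitle

\section{Introduction and results}

\subsection{General statement}

For two functions $F,H$ we write $F\sim H$ if $F=cH$ for a constant $c$ with $|c|=1$. A set $\mathcal U$ is a \emph{uniqueness set for phase retrieval} in a class $\ft$ of holomorphic functions if any two $F,H\in\ft$ with $|F|=|H|$ on $\mathcal U$ satisfy $F\sim H$. The classes that matter in time-frequency analysis are
$$
\ft_\tau\coloneqq\Big\{F\text{ entire}:\ \sup_z|F(z)|e^{-\tau|z|^2}<\infty\Big\},\qquad\tau>0 .
$$

Let us call a family of equidistant parallel lines $e^{i\alpha}(\R+i(a\Z+b))$, $a>0$, a \emph{grating}. Gratings are exactly the sets
\begin{equation}\label{eq:grating}
\{z\in\C: e^{\xi z-ic}\in\R\},\qquad \xi\in\C\setminus\{0\},\ c\in\R .
\end{equation}
The functions $1\pm ie^{\xi z-ic}$ have the same modulus on \eqref{eq:grating}, so no subset of a grating is a uniqueness set in any $\ft_\tau$. In particular, no lattice is, however fine. This obstruction was found by Alaifari and Wellershoff \cite{AW} and extended by Grohs and Liehr \cite{GLbarrier}. Liehr \cite{Liehr} asked whether it reflects a general principle linking non-uniqueness to rigidity. He confirmed this for unions of parallel lines, which are uniqueness sets precisely when they are not part of a grating (for three lines, see also \cite{Wellershoff}). His proof uses Schwarz reflection and thus needs the modulus along whole lines. The obstruction, however, is mainly of interest because it rules out sampling on lattices. This suggests the following problem.

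\begin{quote}
\emph{Among the uniformly discrete sets with long-range order, are gratings the only obstruction to phase retrieval?}
\end{quote}

We show that they are. The standard model of long-range order is the class of \emph{Meyer sets}, that is, relatively dense sets $\Sigma$ for which $\Sigma-\Sigma$ is uniformly discrete \cite{Meyer,BG}. A Meyer set is \emph{repetitive} if $\{a:a+\Theta\subseteq\Sigma\}$ is relatively dense for every finite $\Theta\subseteq\Sigma$.

\begin{theorem}\label{thm:main}
Let $\Sigma\subseteq\C$ be a repetitive Meyer set. Then $\Sigma$ is a uniqueness set for phase retrieval in $\ft_\tau$ for some $\tau>0$ if and only if $\Sigma$ is not contained in a grating.
\end{theorem}

Our second main result applies to all Meyer sets. Unless $\Sigma$ is built from finitely many gratings, uniqueness holds in a much stronger form: almost all points can be discarded, and $|F|^2-|H|^2$ can be replaced by any sum of products of holomorphic and antiholomorphic functions. By the \emph{lower density} of a set $A$ we mean
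$$
D(A)\coloneqq\liminf_{R\to\infty}\frac{\#(A\cap B_R)}{|B_R|},
$$
where $B_R$ is the closed ball of radius $R$ about the origin. The upper density is the corresponding $\limsup$.

\begin{theorem}\label{thm:robust}
For a Meyer set $\Sigma\subseteq\C$ the following are equivalent.
\begin{enumerate}
\item $\Sigma$ is not covered by finitely many gratings.
\item For all $r\in\N$ and $\eta>0$ there exists $\tau>0$ with the following property: if $F_j,G_j\in\ft_\tau$ and
$$
S=\sum_{j=1}^r\overline{F_j}\,G_j
$$
vanishes on a set $\Sigma'\subseteq\Sigma$ with $D(\Sigma')\ge\eta$, then $S$ vanishes identically.
\end{enumerate}
\end{theorem}

The vertex sets of the rhombic Penrose tilings and of the Ammann--Beenker tilings satisfy (1). Functions of order less than two belong to every $\ft_\tau$, so for them no smallness condition appears. In general it is needed, because every uniformly discrete set is annihilated by a nonzero function in some $\ft_\tau$. Some assumption of order on $\Sigma$ is needed as well. The set $\{z:ze^z\in\R\}$ contains relatively dense, uniformly discrete sets which lie in no grating, and $1\pm ize^z$ have equal modulus on it.

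\subsection{Gabor phase retrieval from quasicrystals}

For $f,g\in L^2(\R^d)$, the short-time Fourier transform of $f$ with window $g$ is
$$
V_gf(x,\omega)=\int_{\R^d}f(t)\overline{g(t-x)}e^{-2\pi i\omega\cdot t}\,dt .
$$
We identify $(x,\omega)$ with $x+i\omega$, and take $d=1$ until Section \ref{sec:higher}. The window $\varphi(t)=e^{-\pi|t|^2}$ gives the Gabor transform $\mathcal G=V_\varphi$. A set $\mathcal U$ is a \emph{uniqueness set for Gabor phase retrieval} in a subspace of $\lt$ if the values of $|\mathcal Gf|$ on $\mathcal U$ determine each $f$ in this subspace up to $\sim$.

For the whole space $\lt$, the known discrete uniqueness sets include square-root lattices \cite{GLsqrt} and certain unions of three perturbed lattices \cite{GLR}. Neither type is uniformly discrete. The existence of a uniformly discrete uniqueness set was established only recently, by de Dios Pont, Greilhuber, Liehr and Taylor \cite{DGLT}, through a random construction on a sequence of annuli. That argument does not decide whether a given set is a uniqueness set. Theorem \ref{thm:main} provides a criterion.

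\begin{theorem}\label{thm:gabor}
Let $\Sigma\subseteq\R^2$ be a repetitive Meyer set. Then $\varepsilon\Sigma$ is a uniqueness set for Gabor phase retrieval in $\lt$ for all sufficiently small $\varepsilon>0$ if and only if $\Sigma$ is not contained in a grating.
\end{theorem}

In \cite[Corollary 1.4]{Liehr}, a lattice perturbed in one coordinate is shown to give uniqueness in $L^2(\R_+)$. An explicit and arbitrarily small perturbation of both coordinates removes the support condition.

\begin{corollary}\label{cor:perturb}
Let $\delta\in(0,1)$ be rational and let $\tilde\Z\coloneqq\{n+\delta\{n\sqrt2\}:n\in\Z\}$, where $\{\cdot\}$ is the fractional part. Then $\varepsilon\tilde\Z\times\varepsilon\tilde\Z$ is a uniqueness set for Gabor phase retrieval in $\lt$ for all sufficiently small $\varepsilon>0$.
\end{corollary}

That quasicrystals can succeed where lattices fail is known in linear sampling theory from the work of Matei and Meyer \cite{MM}. The mechanism here is a different one.

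\subsection{Other windows, mixed states and missing samples}

Let $\mathcal W$ be the linear span of the functions $t^\alpha e^{\xi\cdot t}\varphi(t)$ with $\alpha\in\N_0^d$ and $\xi\in\C^d$. It consists of all finite linear combinations of time-frequency shifts of Hermite functions, and it contains the windows considered in \cite{DGLT}. The next result treats these windows and, at the same time, mixed states of finite rank.

\begin{theorem}\label{thm:stft}
Let $\Sigma\subseteq\R^2$ be a Meyer set which is not covered by finitely many gratings. Let $g\in\mathcal W\setminus\{0\}$, $r\in\N$ and $\eta>0$. Then there exists $\varepsilon_0>0$ such that for all $0<\varepsilon\le\varepsilon_0$, all $\Sigma'\subseteq\Sigma$ with $D(\Sigma')\ge\eta$, and all $f_j,h_j\in\lt$,
$$
\sum_{j=1}^r|V_gf_j|^2=\sum_{j=1}^r|V_gh_j|^2\ \text{ on }\varepsilon\Sigma'
\quad\implies\quad
\sum_{j=1}^rf_j\otimes\overline{f_j}=\sum_{j=1}^rh_j\otimes\overline{h_j}.
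$$
For $r=1$ the conclusion means that $f_1\sim h_1$.
\end{theorem}

Two different spectrograms can agree at every point of a lattice. On a fine quasicrystal, in contrast, the set on which they agree has small lower density. Hence nearly half of the samples may be replaced by arbitrary numbers.

\begin{corollary}\label{cor:errors}
Let $\Sigma,g,\eta,\varepsilon$ be as in Theorem \ref{thm:stft} with $r=1$, and let $(y_\lambda)_{\lambda\in\Sigma}$ be real numbers. Up to $\sim$, there is at most one $f\in\lt$ for which $\{\lambda\in\Sigma:|V_gf(\varepsilon\lambda)|\ne y_\lambda\}$ has upper density at most $\frac12(D(\Sigma)-\eta)$.
\end{corollary}

We do not compute $\tau$ or $\varepsilon_0$, and $\varepsilon_0$ depends on the window. In this respect our results say less than \cite{DGLT}, where the random set has an explicit separation independent of the window.

\subsection{Higher dimensions}\label{sec:higher}

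Let $\mathcal L\subseteq\C^d\times\R^m$, $m\ge0$, be a lattice which projects injectively to $\C^d$ and densely to $\R^m$. Write $\mathcal L=\{(\gamma,\gamma^\star):\gamma\in\Gamma\}$. For bounded $W\subseteq\R^m$, the uniformly discrete set
$$
\Lambda(W)\coloneqq\{\gamma\in\Gamma:\gamma^\star\in W\}
$$
is called a \emph{cut-and-project set with module} $\Gamma$.

For any finitely generated group $\Gamma\subseteq\C^d$, let $\ell(\gamma)$ denote the $\ell^1$-norm of the coordinates of $\gamma$ in a fixed $\Z$-basis of $\Gamma$. We call $\Gamma$ \emph{admissible} if it is dense in $\C^d$ and there is a constant $C$ such that, for infinitely many $N\in\N$, some invertible matrix $M=(\gamma_1,\dots,\gamma_d)\in\C^{d\times d}$ with columns in $\Gamma$ satisfies
\begin{equation}\label{eq:adm}
\|M\|\le C/N,\qquad\|M^{-1}\|\le CN,\qquad\ell(\gamma_i)\le e^N .
\end{equation}
For $d=1$ every dense $\Gamma$ is admissible. For $d\ge2$ this is a weak Diophantine condition, which we have not been able to remove. It holds for almost every choice of more than $2d$ generators, and for every dense $\Gamma$ whose elements have algebraic coordinates (Lemma \ref{lma:adm}). All uniqueness statements above are derived from the following theorem, in which $\ft_\tau$ consists of functions on $\C^d$.

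\begin{theorem}\label{thm:general}
Let $\Gamma\subseteq\C^d$ be admissible.
\begin{enumerate}
\item[(a)] If $\Sigma$ is contained in finitely many translates of a cut-and-project set with module $\Gamma$, then $\Sigma$ has property (2) of Theorem \ref{thm:robust}.
\item[(b)] Let $\Theta\ni0$ be a finite generating set of $\Gamma$. If $A\subseteq\C^d$ has positive lower density and $A-A$ is uniformly discrete, then $A+\Theta$ is a uniqueness set for phase retrieval in $\ft_\tau$ for some $\tau>0$.
\end{enumerate}
\end{theorem}

For the sets in (a), the conclusion of Theorem \ref{thm:stft} holds in $L^2(\R^d)$. An example in every dimension is $\Sigma=\tilde\Z^{2d}$.

\section{Proof of Theorem \ref{thm:general}}

The proof has two halves. If $S$ vanishes on a large set with few differences, we construct a polynomial in two sets of variables which gives a family of approximate relations among monomials in the $G_j$. We then show that a shortest such relation is approximately invariant under a dense group of translations, and that this is impossible.

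The first half is modelled on bivariate low-degree tests and on list decoding \cite{PS,Sudan}. Taylor truncation combined with Vapnik--Chervonenkis sampling was applied to phase retrieval in \cite{DGLT}. The second half starts from Artin's device of shortening a linear relation, and it ends with an approximate version of the reflection argument in \cite{Liehr,Wellershoff}.

We argue by contradiction, using a sequence of counterexamples with $\tau=\tau_n\to0$. Throughout this section, all objects may depend on $n$ unless they are called fixed, and $O(\cdot)$ and $o(\cdot)$ refer to $n\to\infty$. The letters $c,C,C_0,\dots$ denote fixed positive constants. After the $n$-th counterexample is given, we choose an integer $N=N_n\ge n$ and put
$$
R\coloneqq\tau^{-1/4}\sqrt N,\qquad\text{so that}\qquad N=\sqrt\tau R^2=o(R^2).
$$
The phrase ``$N$ is large enough'' means that $N_n$ exceeds a bound depending on the $n$-th counterexample. We write $\pol_K$ for the polynomials of degree at most $K$ on $\C^d$, and $F^*(z)\coloneqq\overline{F(\bar z)}$.

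A sequence of numbers is \emph{negligible} if it is $O(e^{-CN})$ for every $C$. Let $\Phi$ be a sequence of entire functions on $\C^p$, and let $\|\Phi\|_\rho\coloneqq\max_{B_\rho}|\Phi|$.
\begin{itemize}
\item $\Phi$ is \emph{tame} if $\|\Phi\|_{CR}\le e^{O(N)}$ for every $C$.
\item $\Phi\approx0$ if $\|\Phi\|_{CR}$ is negligible for every $C$.
\item $\Phi$ is \emph{substantial} if it is tame and $\|\Phi\|_{C_0R}\ge e^{-C_0N}$ for some $C_0$ and all large $n$.
\end{itemize}
These properties are preserved by translations of size $O(R)$. A tame $\Phi$ with $\Phi\not\approx0$ is substantial along a subsequence. A statement about a family indexed by $a\in X$ holds \emph{uniformly} if it holds for every choice of $a_n\in X_n$.

A sequence of sets $X\subseteq\C^p$ is \emph{thick} if $X\subseteq B_{CR}$ and the $1$-neighbourhood of $X$ has measure at least $cR^{2p}$, for some $c,C$ and all large $n$. For subsets of translates of a fixed uniformly discrete set, the second condition amounts to $\#X\ge c'R^{2p}$.

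\begin{lemma}\label{lma:taylor}
Let $k$ be fixed, let $F\in\ft_{k\tau}$, and let $N$ be large enough. Then $F$ is tame, and its Taylor polynomial $P\in\pol_N$ satisfies $F-P\approx0$.
\end{lemma}

\begin{proof}
We may assume that $|F(z)|\le e^{N+k\tau|z|^2}$. Then $|F|\le e^{(k+1)N}$ on the ball of radius $\tau^{-1/4}R$, so $F$ is tame. By Cauchy's estimate, the homogeneous part of degree $l$ is bounded on $B_{CR}$ by $e^{(k+1)N}(C\tau^{1/4})^l$. The sum over $l>N$ is negligible because $\tau\to0$.
\end{proof}

\begin{lemma}\label{lma:tame}
Let $\Phi$ be tame on $\C^p$.
\begin{enumerate}
\item Let $\Phi$ be substantial and let $U$ be entire. If $U\Phi$ is tame, then $U$ is tame. If $U\Phi\approx0$, then $U\approx0$.
\item Let $\Phi$ be substantial and fix $C,\rho,c>0$. Then there is $C'$ such that, for large $n$,
$$
\big|\{z\in B_{CR}:\ \min\nolimits_{z+B_\rho}|\Phi|<e^{-C'N}\}\big|<cR^{2p}.
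$$
\item If $\sup_X|\Phi|$ is negligible for some thick set $X$, then $\Phi\approx0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Phi$ be substantial, put $u=\log|\Phi|$, and fix $C$. We have $u(z_0)\ge-C_0N$ for some $z_0\in B_{C_0R}$, and $u\le C_1N$ on $B_{(2C+2C_0)R}$. The sub-mean value inequality on $z_0+B_{(2C+C_0)R}$ bounds the integral of $C_1N-u\ge0$ over this ball. Hence
\begin{equation}\label{eq:L1}
\int_{B_{2CR}}|u|=O(NR^{2p}).
\end{equation}

For $z\in B_{CR}$, apply the sub-mean value inequality to $\log|U|=\log|U\Phi|-u$ on $z+B_{CR}$. By \eqref{eq:L1} we get $\|U\|_{CR}\le e^{O(N)}\|U\Phi\|_{2CR}$, which proves (1).

Let $\mu=\Delta u$. Testing against a cut-off function and using \eqref{eq:L1} gives $\mu(B_{3CR/2})=O(NR^{2p-2})$. Lelong's inequality \cite{LG} states that $\mu(w+B_\rho)\ge c_p\rho^{2p-2}$ whenever $\Phi(w)=0$. Thus $\mu(z+B_{3\rho})\ge c_p\rho^{2p-2}$ if $z+B_{2\rho}$ contains a zero of $\Phi$. By Fubini's theorem, the points $z\in B_{CR}$ of this kind form a set of measure $O(NR^{2p-2})=o(R^{2p})$. For any other $z\in B_{CR}$, the function $C_1N-u$ is harmonic and nonnegative on $z+B_{2\rho}$. By Harnack's inequality, its maximum on $z+B_\rho$ is at most $C_p(C_1N-u(z))$. Now (2) follows from \eqref{eq:L1} and Chebyshev's inequality.

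If (3) failed, $\Phi$ would be substantial along a subsequence. By (2) with $\rho=1$, the $1$-neighbourhood of $X$ would contain a point $z$ with $|\Phi|\ge e^{-C'N}$ on $z+B_1$. This ball meets $X$, a contradiction.
\end{proof}

Let $h$ be fixed and let $\Psi=(\Psi_1,\dots,\Psi_h)$ be a vector of tame functions on $\C^d$. A \emph{relation on} a set $X\subseteq\C^d$ is a vector $Q=(Q_1,\dots,Q_h)$ of tame holomorphic polynomials on $\C^d\times\C^d$, of degree $O(N)$, such that
\begin{equation}\label{eq:relation}
Q(\bar a,y)\cdot\Psi(a+y)=\sum_{j=1}^hQ_j(\bar a,y)\Psi_j(a+y)\approx0
\end{equation}
as a function of $y$, uniformly in $a\in X$.

To construct relations we use the $\varepsilon$-net theorem \cite{BEHW} in the following form. For every $\beta\in(0,1)$ there is $C(\beta)\in\N$ with this property. If $\mathcal R$ is a family of subsets of a finite set $B$, of VC-dimension at most $v\in\N$, then with probability at least $1/2$ a sample of $C(\beta)v$ independent uniform points of $B$ meets every member of $\mathcal R$ with at least $\beta\#B$ elements. Recall also that the sets $\{u>0\}$, where $u$ ranges over a real vector space of functions of dimension $v$, form a family of VC-dimension at most $v$.

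Given $G_1,\dots,G_r$, not all zero, let $V_k$ be the span of all products of $k$ of these functions, with $V_0=\C$. Then $1\le\dim V_k\le(k+1)^r$. Since this growth is slower than exponential, for each $\kappa\in(0,1)$ there is $k\ge1$, bounded in terms of $\kappa$ and $r$ only, such that
\begin{equation}\label{eq:folner}
\dim V_{k-1}\ge(1-\kappa)\dim V_k .
\end{equation}
After passing to a subsequence, $k$ and $h=\dim V_k$ are fixed.

\begin{proposition}\label{prop:exist}
For fixed $r\in\N$ and $\beta\in(0,1)$ there is $\kappa\in(0,1)$ with the following property. Let $F_j,G_j\in\ft_\tau$ and $S=\sum_{j=1}^r\overline{F_j}G_j\not\equiv0$. Suppose that \eqref{eq:folner} holds with fixed $k$ and $h=\dim V_k$, let $\Psi$ be a basis of $V_k$, and let $N$ be large enough. Let $Y$ be a thick subset of a fixed uniformly discrete set, such that $\#Y\ge\beta\#(Y-Y)$ and $S=0$ on $Y$. Then there is a relation $Q\not\approx0$ on a thick set $X\subseteq Y$.
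\end{proposition}

\begin{proof}
\textbf{Step 1: a small test set.} Put $B=Y-Y$. For $a\in Y$ consider the subsets
$$
\{b\in Y-a:\re P(b)>0\},\qquad P\in\pol_{2N},
$$
of $B$. They form a family of VC-dimension at most $2\dim\pol_{2N}\le2^{d+1}\dim\pol_N$. Apply the $\varepsilon$-net theorem with $\beta/8$ and average over $a$. We obtain $B_0\subseteq B$ and $X\subseteq Y$ with
$$
\#B_0\le C_1\dim\pol_N,\qquad\#X\ge\tfrac12\#Y,
$$
where $C_1$ depends only on $\beta$ and $d$, such that for $a\in X$ the set $B_0$ meets each of the above sets having at least $\#Y/8$ elements.

Let $a\in X$ and $P\in\pol_{2N}$, and suppose that $|P|\le t$ on $B_0\cap(Y-a)$. The four sets $\{b\in Y-a:\re(i^lP(b))>t\}$, $l=0,1,2,3$, miss $B_0$, so each has fewer than $\#Y/8$ elements. Hence $|P|\le2t$ on at least half of $Y-a$. By Lemma \ref{lma:tame}(3),
\begin{equation}\label{eq:norming}
P\in\pol_{2N}\text{ tame and negligible on }B_0\cap(Y-a)\quad\implies\quad P\approx0 .
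\end{equation}

\textbf{Step 2: the auxiliary polynomial.} Fix $\kappa$ with $2\kappa C_1<1$, and fix an integer $L\ge d/\kappa$. Let $P_j\in\pol_N$ be the Taylor polynomial of $F_j^*$. For $b\in B_0$ put
$$
K_b(x,t)\coloneqq\sum_{j=1}^rP_j(x+\bar b)G_j(t)\in\pol_N\otimes V_1 .
$$
By Lemma \ref{lma:taylor}, $K_b$ is tame, and $K_b(\bar a,a+b)-S(a+b)$ is negligible for $a=O(R)$. Since $S\not\equiv0$ and $N$ is large enough, $|S|\ge e^{-N}$ at some point of $B_R$. Thus $K_b$ is substantial, uniformly in $b$. In particular, multiplication by $K_b$ is injective.

Let $E=\pol_{LN}\otimes V_k$ and $E_b=K_b\cdot(\pol_{(L-1)N}\otimes V_{k-1})\subseteq E$. By \eqref{eq:folner},
$$
\dim E_b\ge(1-1/L)^d(1-\kappa)\dim E\ge(1-2\kappa)\dim E .
$$
Consider the functions $Q(x,y)\cdot\Psi(t)$, where each $Q_j$ has degree at most $LN$ in $x$ and at most $N$ in $y$. They form a space of dimension $\dim E\cdot\dim\pol_N$. The requirement
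$$
Q(x,b)\cdot\Psi(t)\in E_b,\qquad b\in B_0,
$$
imposes at most $2\kappa C_1\dim E\cdot\dim\pol_N$ linear conditions, so it has a solution $Q\ne0$. Normalize it by $\max_j\|Q_j\|_R=1$. Then $\|Q_j\|_{CR}\le C^{(L+1)N}$ for $C\ge1$. So $Q$ is tame and $Q\not\approx0$.

\textbf{Step 3: extrapolation.} For $b\in B_0$ write $Q(x,b)\cdot\Psi(t)=K_b(x,t)U_b(x,t)$. By Lemma \ref{lma:tame}(1), the entire function $U_b$ is tame, uniformly in $b$. If $a\in X$ and $b\in B_0\cap(Y-a)$, then $S(a+b)=0$. Therefore
$$
Q(\bar a,b)\cdot\Psi(a+b)=K_b(\bar a,a+b)\,U_b(\bar a,a+b)
$$
is negligible. Since $\Psi_j\in\ft_{k\tau}$, Lemma \ref{lma:taylor} provides a tame $P\in\pol_{2N}$ with $Q(\bar a,y)\cdot\Psi(a+y)-P(y)\approx0$. Now \eqref{eq:norming} gives \eqref{eq:relation}.
\end{proof}

We turn to the second half. Let $\mathcal X$ be a class of thick sequences of subsets of $\C^d$, each indexed by an infinite set of integers $n$, which is closed under passing to subsequences. We call $\mathcal X$ \emph{stable} if for every $X\in\mathcal X$ there are a subsequence and a fixed finite set $\Omega\subseteq\Gamma$, generating a subgroup of finite index, such that along this subsequence
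$$
X\cap(X-u)\in\mathcal X,\qquad u\in\Omega .
$$

\begin{proposition}\label{prop:zero}
Let $\Gamma$ be admissible, let $k,h$ be fixed, and let $\Psi_1,\dots,\Psi_h\in\ft_{k\tau}$ be linearly independent. Then $N$ can be chosen larger than any prescribed sequence, and in such a way that every relation $Q$ on a member of a stable class satisfies $Q\approx0$.
\end{proposition}

\begin{proof}
\textbf{Step 1: choice of $N$.} We use only integers $N$ for which \eqref{eq:adm} holds. After thinning out these integers, $NM$ converges to an invertible matrix $M_0$. The real-linear map
$$
\pi_0(w)\coloneqq w-M_0\overline{M_0}^{\,-1}\bar w
$$
sends $M_0s$ to $2iM_0\im s$, so it maps $\C^d$ onto $iM_0\R^d$. The group $n!\,\Gamma$ is dense. Hence an entire function vanishing on $\pi_0(n!\,\Gamma\cap B_1)$ vanishes on a relatively open subset of $iM_0\R^d$, and thus identically. By linear independence, there are $w_1,\dots,w_h\in n!\,\Gamma\cap B_1$ with $\det(\Psi_j(\pi_0w_i))_{i,j}\ne0$. Put
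$$
v_i\coloneqq w_i-M\overline M^{\,-1}\bar w_i,\qquad\Delta(t)\coloneqq\det\big(\Psi_j(t+v_i)\big)_{i,j}.
$$
For given $n$ we have $v_i\to\pi_0w_i$ as $N\to\infty$. We may therefore take $N$ so large that Lemma \ref{lma:taylor} applies to $\Psi$, and
\begin{equation}\label{eq:det}
\ell(w_i)\le N,\qquad|\Delta(0)|\ge e^{-N}.
\end{equation}

\textbf{Step 2: a shortest relation.} Let $\mathcal X$ be stable, and suppose that there is a relation $Q\not\approx0$ on some $X\in\mathcal X$. Among all such pairs $(X,Q)$, choose one for which the number of identically vanishing components of $Q$ is maximal. After passing to a subsequence and renumbering, $Q_1$ is substantial. Pass to a further subsequence and take $\Omega$ as in the definition of stability. Let $\Gamma'$ be the group generated by $\Omega$, and let $q$ be its index in $\Gamma$. For $u\in\C^d$ put
$$
T_uQ(x,y)\coloneqq Q(x+\bar u,y-u),\qquad\Pi_u\coloneqq Q_1\,T_uQ-(T_uQ_1)\,Q .
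$$
Let $u\in\Omega$. Replacing $(a,y)$ by $(a+u,y-u)$ in \eqref{eq:relation} shows that $T_uQ$ is a relation on $X-u$. So $\Pi_u$ is a relation on $X\cap(X-u)\in\mathcal X$. Its first component vanishes, and so does its $j$-th component whenever $Q_j=0$. By maximality, $\Pi_u\approx0$. Since $\Pi_{-u}=-T_{-u}\Pi_u$, we also have $\Pi_{-u}\approx0$.

\textbf{Step 3: long words.} We claim that
\begin{equation}\label{eq:words}
\Pi_u\approx0\quad\text{for every sequence }u\in\Gamma'\text{ with }|u|=O(1),\ \ell(u)\le e^{O(N)} .
\end{equation}
Such a $u$ is a sum of at most $e^{O(N)}$ elements of $\Omega\cup-\Omega$. By the Steinitz lemma \cite{Barany}, vectors of bounded length with bounded sum can be ordered so that all partial sums are bounded, independently of the number of vectors. We may thus assume that the partial sums lie in a fixed ball $B_\rho$.

By Lemma \ref{lma:tame}(2), there is a set $Z\subseteq B_R\subseteq\C^{2d}$ of measure at least $|B_R|/2$ such that $|Q_1|\ge e^{-C'N}$ on $Z+B_{2\rho}$. Put $\mathbf m=Q/Q_1$, so that
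$$
T_v\mathbf m-\mathbf m=\frac{\Pi_v}{Q_1\,T_vQ_1}.
$$
If $u',u''$ are consecutive partial sums, then $T_{u''}\mathbf m-T_{u'}\mathbf m$ is uniformly negligible on $Z$, by Step 2. Adding $e^{O(N)}$ such terms shows that $T_u\mathbf m-\mathbf m$, and hence $\Pi_u$, is negligible on $Z$. As $Z$ is thick, Lemma \ref{lma:tame}(3) gives \eqref{eq:words}.

\textbf{Step 4: reflection.} There is $y_0=O(R)$ for which $Q_1(\cdot,y_0)$ is substantial. The set $\{\bar a:a\in X\}$ is thick. By Lemma \ref{lma:tame}(3), along a subsequence there is $a\in X$ such that $Q_1(\bar a,\cdot)$ is substantial. Evaluate the identity $Q_1T_uQ=\Pi_u+(T_uQ_1)Q$ at $(\bar a,y)$, multiply by $\Psi(a+y)$, and cancel $Q_1(\bar a,y)$ using Lemma \ref{lma:tame}(1). For every $u$ as in \eqref{eq:words} this gives
\begin{equation}\label{eq:orbit}
Q(\bar a+\bar u,y-u)\cdot\Psi(a+y)\approx0 .
\end{equation}

Let $K\ge N$ be an integer with $\deg Q\le K=O(N)$. For $n\ge q$ we have $w_i\in q\Gamma\subseteq\Gamma'$. By \eqref{eq:adm} and \eqref{eq:det}, we may take $u=w_i+qMs$ with $s\in\{0,\dots,K\}^d$ in \eqref{eq:orbit}. So, for $y=O(R)$, the polynomial
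$$
s\mapsto Q\big(\bar a+\bar w_i+q\overline Ms,\ y-w_i-qMs\big)\cdot\Psi(a+y),
$$
which has degree at most $K$, is negligible on $\{0,\dots,K\}^d$. The Lagrange polynomials for the nodes $0,\dots,K$ are bounded on the complex disc of radius $CK$ by
$$
\frac{((C+1)K)^K}{j!\,(K-j)!}\le(2e(C+1))^K .
$$
Interpolating in each variable, we see that our polynomial is negligible at all complex $s=O(N)$. By \eqref{eq:adm} this includes $s=-(q\overline M)^{-1}\bar w_i$, where its value is $Q(\bar a,y-v_i)\cdot\Psi(a+y)$. Consequently,
$$
Q(\bar a,y)\cdot\Psi(a+y+v_i)\approx0,\qquad i=1,\dots,h .
$$
Cramer's rule gives $Q_1(\bar a,y)\Delta(a+y)\approx0$, and Lemma \ref{lma:tame}(1) gives $\Delta\approx0$. This contradicts \eqref{eq:det}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}(a)]
Let $\Sigma\subseteq\Lambda(W)+E$ with $E$ finite, and suppose that the assertion fails for some $r$ and $\eta$. Then for $\tau=1/n$ there is $S=\sum_{j=1}^r\overline{F_j}G_j\not\equiv0$ with $F_j,G_j\in\ft_\tau$ which vanishes on a set $\Sigma'\subseteq\Sigma$ with $D(\Sigma')\ge\eta$.

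If $R$ is large enough, one translate of $\Lambda(W)$ contains a set $Y\subseteq\Sigma'\cap B_R$ with $\#Y\ge\eta|B_R|/(2\#E)$. Since $Y-Y\subseteq\Lambda(W-W)\cap B_{2R}$, we have $\#Y\ge\beta\#(Y-Y)$ with $\beta$ independent of $n$ and $R$. Take $\kappa$ from Proposition \ref{prop:exist}, pass to a subsequence on which \eqref{eq:folner} holds with fixed $k$ and $h$, and take a basis $\Psi$ of $V_k$. Now choose $N$ large enough and as in Proposition \ref{prop:zero}. Proposition \ref{prop:exist} gives a relation $Q\not\approx0$ on a thick subset of $Y$. To reach a contradiction, it suffices to show that the class $\mathcal X$ of all thick sets $X\subseteq B_R$ lying in a translate of $\Lambda(W)$ is stable.

Let $X\in\mathcal X$, with $X\subseteq e+\Lambda(W)$ and $\#X\ge cR^{2d}$. Let $W'$ be the closed $1$-neighbourhood of $W$. The set $X'=(e+\Lambda(W'))\cap B_{2R}$ has at most $CR^{2d}$ elements. Fix an integer $J\ge2C/c$.

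Since $\Gamma^\star$ is dense in $\R^m$, each of its points is joined to $0$ by a chain in $\Gamma^\star$ with steps of length at most $1/J$. Thus the elements with $|\gamma^\star|\le1/J$ generate $\Gamma$, and finitely many of them suffice. Let $\gamma$ be one of these generators. For large $n$, the sets $X+j\gamma$, $1\le j\le J$, lie in $X'$. Therefore
$$
\sum_{i<j}\#\big((X+i\gamma)\cap(X+j\gamma)\big)\ge J\#X-\#X'\ge CR^{2d}.
$$
Hence $\#(X\cap(X-j\gamma))\ge CJ^{-2}R^{2d}$ for some $j=j(\gamma)\in\{1,\dots,J\}$. Along a subsequence all the $j(\gamma)$ are fixed. The elements $j(\gamma)\gamma$ generate a subgroup of finite index, so $\mathcal X$ is stable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}(b)]
Suppose that for $\tau=1/n$ there are $F,H\in\ft_\tau$ with $F\not\sim H$ and $|F|=|H|$ on $A+\Theta$. Put $Y=A\cap B_R$. If $N$ is large enough, then $Y$ is thick, and $\#Y\ge\beta\#(Y-Y)$ with $\beta$ depending only on $A$.

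\textbf{Step 1: a first relation.} If $F$ and $H$ are linearly dependent, then one of them is a nonzero function vanishing on $A$. For $N$ large enough this function is substantial, so by Lemma \ref{lma:tame}(3) this occurs for only finitely many $n$. We may thus assume that $F/H$ is not constant. Then $S=|F|^2-|H|^2\not\equiv0$, and with $G_1=F$, $G_2=H$ the monomials $F^jH^{k-j}$, $0\le j\le k$, form a basis $\Psi$ of $V_k$. Take $\kappa$ from Proposition \ref{prop:exist}. Condition \eqref{eq:folner} holds for a large fixed $k$. Choose $N$ large enough and as in Proposition \ref{prop:zero}. Proposition \ref{prop:exist} gives a relation $Q=(Q_0,\dots,Q_k)\not\approx0$ on a thick set $X\subseteq Y$.

\textbf{Step 2: propagation.} For $a,b=O(R)$ consider the tame functions
\begin{align*}
\Phi_a(y)&\coloneqq\sum_{j=0}^kQ_j(\bar a,y)\,F(a+y)^jH(a+y)^{k-j},\\
\tilde\Phi_b(x)&\coloneqq\sum_{j=0}^kQ_j(x,b)\,H^*(x+\bar b)^jF^*(x+\bar b)^{k-j}.
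\end{align*}
At a point where $|F|=|H|$, either both functions vanish or $F/H=\overline H/\overline F$. In both cases we obtain
\begin{equation}\label{eq:match}
|\Phi_a(b)|=|\tilde\Phi_b(\bar a)|,\qquad a+b\in A+\Theta .
\end{equation}

Form a bipartite graph by joining $a\in X$ to $b\in Y-Y$ if $a+b\in Y$. It has $O(R^{2d})$ vertices and $\#X\#Y\ge cR^{4d}$ edges. Successively deleting vertices of small degree leaves a nonempty subgraph, with vertex classes $X_1\subseteq X$ and $X_2\subseteq Y-Y$, in which every degree is at least $c'R^{2d}$. The neighbours of a vertex lie in a translate of $Y$, so they form a thick set.

Suppose that $u\in\Gamma$ is fixed and that $\Phi_{a+u}\approx0$ uniformly in $a\in X_1$. Let $\theta,\theta'\in\Theta$. For every edge $(a,b)$ of the subgraph,
$$
(a+u)+(b-u+\theta)\in A+\Theta,\qquad(a+u-\theta+\theta')+(b-u+\theta)\in A+\Theta .
$$
By the first inclusion and \eqref{eq:match}, $\tilde\Phi_{b-u+\theta}$ is negligible on a thick set. Lemma \ref{lma:tame}(3) gives $\tilde\Phi_{b-u+\theta}\approx0$ uniformly in $b\in X_2$. In the same way, the second inclusion now gives $\Phi_{a+u-\theta+\theta'}\approx0$ uniformly in $a\in X_1$. We start from $u=0$ and use that $\Theta\ni0$ generates $\Gamma$. It follows that for every fixed $u\in\Gamma$ we have $\Phi_{a+u}\approx0$, uniformly in $a\in X_1$.

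\textbf{Step 3: conclusion.} By a diagonal argument, there is a sequence $l_n\to\infty$ with $l_n\le R$ such that $Q$ is a relation on
$$
X_1+\{u\in\Gamma:\ell(u)\le l_n\}.
$$
Let $\mathcal X$ consist of all thick sets, along any subsequence, that contain a set of this form for some $l_n\to\infty$. This class is stable with $\Omega=\Theta$, since passing from $X'\in\mathcal X$ to $X'\cap(X'-\theta)$ only replaces $l_n$ by $l_n-\ell(\theta)$. Proposition \ref{prop:zero} gives $Q\approx0$, a contradiction.
\end{proof}

\section{Proof of the consequences of Theorem \ref{thm:general}}

We first verify the claims about admissibility.

\begin{lemma}\label{lma:adm}
Let $\Gamma\subseteq\C^d$ be a finitely generated dense group. If $d=1$, or if all elements of $\Gamma$ have algebraic coordinates, then $\Gamma$ is admissible. Moreover, for every lattice $L\subseteq\C^d$, every $s\ge1$ and almost all $t_1,\dots,t_s\in\C^d$, the group $L+\Z t_1+\dots+\Z t_s$ is admissible.
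\end{lemma}

\begin{proof}
Let $d=1$. A dense group has rank at least three. So at least $T^3$ of its elements satisfy $\ell(\gamma)\le3T$, and they lie in a disc of radius $O(T)$. Two of them are at distance $O(T^{-1/2})$. Hence there are arbitrarily small $\gamma\in\Gamma\setminus\{0\}$ with $\ell(\gamma)\le C|\gamma|^{-2}$. Take $M=\gamma$ and $N=\lfloor1/|\gamma|\rfloor$.

In general, write $\Gamma=L+\Z t_1+\dots+\Z t_s$ with a lattice $L\subseteq\C^d=\R^{2d}$. Suppose that for some $c,\nu>0$ and all $\xi\ne0$ in the dual lattice,
\begin{equation}\label{eq:dioph}
\max_j\operatorname{dist}(\langle\xi,t_j\rangle,\Z)\ge c|\xi|^{-\nu}.
\end{equation}
For almost all $t_j$ this follows from the Borel--Cantelli lemma. In the algebraic case the left side is nonzero by density, and \eqref{eq:dioph} is Liouville's inequality.

By \eqref{eq:dioph}, the average of $e^{2\pi i\langle\xi,\cdot\rangle}$ over the points $\sum_jn_jt_j$, $0\le n_j<T$, is $O(|\xi|^\nu/T)$. The Erd\H os--Tur\'an--Koksma inequality \cite[Chapter 2]{KN} shows that their discrepancy modulo $L$ is $O(T^{-\nu'})$ for some $\nu'>0$. So every ball of radius $N^{-2}$ in $B_1$ contains some $\gamma\in\Gamma$ with $\ell(\gamma)\le N^{O(1)}$. In particular $\Gamma$ is dense, and we obtain \eqref{eq:adm} by approximating the columns of $N^{-1}I$.
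\end{proof}

We use Meyer's structure theorem: \emph{every Meyer set is contained in finitely many translates of a cut-and-project set} (\cite{Meyer}; see \cite[Theorem M]{LO}, and \cite{Lagarias} for the equivalence of the definitions of a Meyer set). We also use that a subgroup of $\C$ which is not dense is annihilated by a nontrivial character, and hence lies in a grating.

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textbf{Step 1: necessity.} If $\Sigma$ lies in the grating \eqref{eq:grating}, then $1\pm ie^{\xi z-ic}$ are linearly independent, belong to every $\ft_\tau$, and have the same modulus on $\Sigma$.

\textbf{Step 2: sufficiency.} Translations map $\ft_\tau$ into $\ft_{2\tau}$, so we may assume that $0\in\Sigma$. The group $\Gamma$ generated by $\Sigma$ is dense, because $\Sigma$ lies in no grating. It is finitely generated by Meyer's theorem, and so it is admissible by Lemma \ref{lma:adm}. Choose a finite generating set $\Theta\subseteq\Sigma$ containing $0$, and put $A=\{a:a+\Theta\subseteq\Sigma\}$. Then $A\subseteq\Sigma$ is relatively dense and $A-A$ is uniformly discrete. Theorem \ref{thm:general}(b) applies to $A+\Theta\subseteq\Sigma$.
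\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:robust}]
Assume (1). By Meyer's theorem, $\Sigma$ lies in finitely many translates of a cut-and-project set. Its module is dense, since otherwise finitely many gratings would cover $\Sigma$. Lemma \ref{lma:adm} and Theorem \ref{thm:general}(a) give (2).

Conversely, let $\Sigma$ be covered by $l$ gratings of the form \eqref{eq:grating}, with parameters $(\xi_j,c_j)$. Then $S(z)=\prod_{j=1}^l\im e^{\xi_jz-ic_j}$ is a nonzero sum of $2^l$ products $\overline FG$ whose factors belong to every $\ft_\tau$. It vanishes on $\Sigma$, and $D(\Sigma)>0$. So (2) fails.
\end{proof}

Up to a similarity, the vertex sets of the Penrose and Ammann--Beenker tilings are Meyer sets contained in cut-and-project sets with the dense modules $\Z[e^{2\pi i/5}]$ and $\Z[e^{2\pi i/8}]$, respectively \cite[Chapter 7]{BG}. By Lemma \ref{lma:adm} and Theorem \ref{thm:general}(a), they satisfy the equivalent conditions of Theorem \ref{thm:robust}.

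\begin{proof}[Proof of Theorem \ref{thm:gabor}]
The Bargmann transform $\mathcal B$ is linear and injective, maps $\lt$ into $\ft_{\pi/2}$, and satisfies $|\mathcal Gf(z)|=e^{-\pi|z|^2/2}|(\mathcal Bf)^*(z)|$ \cite[Section 3.4]{Groechenig}. The function $(\mathcal Bf)^*(\varepsilon\,\cdot)$ belongs to $\ft_{\pi\varepsilon^2/2}$, so sufficiency follows from Theorem \ref{thm:main}. If $\Sigma$ lies in a grating, then so does $\varepsilon\Sigma$, and no grating is a uniqueness set for Gabor phase retrieval \cite{AW}.
\end{proof}

For the windows in $\mathcal W$ the transform $V_gf$ is in general no longer holomorphic up to a weight, but its squared modulus still has the form treated in Theorem \ref{thm:robust}. The remaining arguments are valid in every dimension.

\begin{lemma}\label{lma:window}
For every $g\in\mathcal W$ there is $s\in\N$ such that, for every $f\in L^2(\R^d)$, there are $F_j,G_j\in\ft_7$ with
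$$
e^{2\pi|x|^2}|V_gf(x,\omega)|^2=\sum_{j=1}^s\overline{F_j(z)}G_j(z),\qquad z=x+i\omega .
$$
\end{lemma}

\begin{proof}
Write $\bar g=p\varphi$ with an exponential polynomial $p$. Then $p(t-x)$ is a finite sum $\sum_lp_l(t)q_l(x)$ with exponential polynomials $p_l,q_l$. Therefore
$$
e^{\pi|x|^2}V_gf(x,\omega)=\sum_lq_l(x)\overline{E_l(z)},\qquad
E_l(z)\coloneqq\int_{\R^d}\overline{f(t)p_l(t)}\,e^{-\pi|t|^2+2\pi t\cdot z}\,dt .
$$
The bound $|p_l(t)|\le Ce^{\pi|t|^2/2}$ and the Cauchy--Schwarz inequality give $E_l\in\ft_{2\pi}$. Since $x=(z+\bar z)/2$, each $q_l(x)\overline{q_{l'}(x)}$ is a finite sum of products $\overline{u(z)}v(z)$, where $u,v$ are exponential polynomials independent of $f$. Taking the squared modulus proves the claim, as $2\pi<7$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stft}]
Let $s$ be as in Lemma \ref{lma:window}. Take $\tau$ from property (2) of Theorem \ref{thm:robust}, with $2rs$ in place of $r$, and put $\varepsilon_0=\sqrt{\tau/7}$. Applying this property to
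$$
S(z)=e^{2\pi\varepsilon^2|x|^2}\sum_{j=1}^r\big(|V_gf_j(\varepsilon z)|^2-|V_gh_j(\varepsilon z)|^2\big)
$$
shows that $\sum_j|V_gf_j|^2=\sum_j|V_gh_j|^2$ everywhere.

The Fourier transform of $|V_gf|^2$ at $(\xi,y)$ equals $V_ff(-y,\xi)\overline{V_gg(-y,\xi)}$, see \cite{GKR}. The function $V_gg$ is real-analytic and nonzero at the origin, so it is nonzero almost everywhere. Hence $\sum_jV_{f_j}f_j=\sum_jV_{h_j}h_j$. Since $V_ff(x,\cdot)$ is the Fourier transform of $f\,\overline{f(\cdot-x)}$, we conclude that $\sum_jf_j\otimes\overline{f_j}=\sum_jh_j\otimes\overline{h_j}$.
\end{proof}

This proof uses only property (2) of Theorem \ref{thm:robust}. It therefore applies in $L^2(\R^d)$ to all sets in Theorem \ref{thm:general}(a).

\begin{proof}[Proof of Corollary \ref{cor:perturb}]
The set $\tilde\Z$ is obtained from the lattice
$$
\big\{\big(n+\delta(n\sqrt2-k),\ n\sqrt2-k\big):n,k\in\Z\big\}\subseteq\R\times\R
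$$
by cutting with $W=[0,1)$ and projecting to the first factor. Both projections of this lattice are injective with dense image, and its points have algebraic coordinates. Thus $\tilde\Z^{2d}$ is a cut-and-project set of density one, whose module is admissible by Lemma \ref{lma:adm}. The conclusion of Theorem \ref{thm:stft}, with $g=\varphi$ and $r=\eta=1$, is the assertion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:errors}]
If $f$ and $h$ both have the stated property, then $|V_gf(\varepsilon\lambda)|=|V_gh(\varepsilon\lambda)|$ for all $\lambda\in\Sigma$ outside a set of upper density at most $D(\Sigma)-\eta$. The remaining points have lower density at least $\eta$, so $f\sim h$ by Theorem \ref{thm:stft}.
\end{proof}

\end{document}
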